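\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\so}{\mathfrak{g}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\free}{\mathrm{f}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Trel}{T_{\rm rel}}
\newcommand{\TLS}{T_{\rm LS}}
\newcommand{\gP}{\gamma_{\rm P}}
\newcommand{\gLS}{\gamma_{\rm LS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp relaxation time in 1D $O(N)$ models}
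\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the relaxation time of the Langevin dynamics for the one dimensional $O(N)$ model with $N\ge3$, jointly in the length $L$ and the inverse temperature $\beta\ge1$. For periodic and for free boundary conditions it is $\beta\min\{L,\beta\}$, up to constants depending only on $N$, and the logarithmic Sobolev constant has the same order. Moreover, the relaxation time equals $\beta L/(N-1)+O(L^2)$. On the cycle this replaces the bound $C(L)\beta$ of Caputo, Ott and Shapira, in which $C(L)$ was $e^{CL\log L}$ for $N=3$ and was not explicit for $N\geq4$. The proof turns the instability of closed geodesics of the sphere into a functional inequality for the total spin current.
\end{abstract}

\maketitle

\section{Introduction}

At low temperature, a spin system with continuous symmetry is expected to reach equilibrium through spin waves and a slow rotation of the magnetization, unless it is trapped by a topological obstruction. For the Langevin dynamics of the $O(N)$ model this picture is hard to justify. There are uniform estimates at high temperature \cite{BB}, and the mean field model is well understood \cite{BM}. For short range models at low temperature the question is delicate already in dimension one, as soon as one asks for bounds that are uniform in both the length $L$ and the inverse temperature $\beta$.

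In the periodic $XY$ chain ($N=2$) the winding number creates metastable states, with lifetimes exponential in $\beta$ \cite{CS,BMS}. Caputo, Ott and Shapira \cite{COS} showed that this does not happen when $N\ge3$. Their main result \cite[Theorem 1.3]{COS} bounds the relaxation time on the cycle by $C(L)\beta$, where $C(L)=e^{CL\log L}$ for $N=3$, and $C(L)$ comes from a compactness argument for $N\geq4$. For free boundary conditions they obtained the bound $C(N)L^2\beta^{(N+1)/2}$. These results leave open whether the relaxation time on the cycle is polynomial in $L$ and $\beta$ together. We prove that it is, and we find its order for all $L$ and all $\beta\ge1$.

\subsection{Model and results}
Let $N\ge2$ and $L\ge2$, and let $\nu$ be the uniform probability measure on $\bS^{N-1}$. For $S\in(\bS^{N-1})^L$, with $S_{L+1}=S_1$, put
\[
H^\free_L(S)=-\sum_{i=1}^{L-1}S_i\cdot S_{i+1},\qquad H^\per_L(S)=-\sum_{i=1}^{L}S_i\cdot S_{i+1}.
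\]
For $\#\in\{\free,\per\}$, the Gibbs measure $\mu=\mu^\#_{L,\beta}$ is the probability measure proportional to $e^{-\beta H^\#_L}\nu^{\otimes L}$. Write $D_i$ for the spherical gradient in $S_i$, and $|Df|^2=\sum_i|D_if|^2$. We keep the time scale of \cite{COS}, so that the Langevin dynamics has generator $\sum_i(\beta^{-1}D_i^2-D_iH_L^\#\cdot D_i)$ and Dirichlet form $\cD(f,f)=\beta^{-1}\mu(|Df|^2)$. The relaxation time and the logarithmic Sobolev constant are
\[
\Trel^\#(L,\beta)=\sup_f\frac{\Var_\mu f}{\cD(f,f)},\qquad
\TLS^\#(L,\beta)=\sup_f\frac{\Ent_\mu f^2}{\cD(f,f)}.
\]
Here $f$ is smooth and non-constant, and $\Ent_\mu g=\mu(g\log g)-\mu(g)\log\mu(g)$.

\begin{theorem}[$O(N)$ model on the cycle and on the segment, $N\ge3$]\label{th:main}
For every $N\ge3$ there are $c(N),C(N)>0$ such that, for all $L\ge2$, $\beta\ge1$ and $\#\in\{\free,\per\}$,
\[
c(N)\,\beta\min\{L,\beta\}\le \Trel^\#(L,\beta)\le \TLS^\#(L,\beta)\le C(N)\,\beta\min\{L,\beta\}.
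\]
\end{theorem}

In particular, the best constant $C(L)$ in \cite[Theorem 1.3]{COS} is of order $L$. The crossover takes place when $L$ reaches the correlation length, which is of order $\beta$. Below that length we can identify the leading term.

\begin{theorem}[Leading term]\label{th:sharp}
Let $N\ge3$ and $\#=\per$, or $N\ge2$ and $\#=\free$. For all $L\ge2$ and $\beta\ge1$,
\[
\Big|\Trel^\#(L,\beta)-\frac{\beta L}{N-1}\Big|\le C(N)L^2.
\]
Moreover, $\Var_\mu f\le C(N)L^2\,\cD(f,f)$ for every smooth $f$ that is invariant under simultaneous rotations of all the spins.
\end{theorem}

Thus $\Trel^\#\sim\beta L/(N-1)$ whenever $\beta/L\to\infty$. The shape of the chain relaxes within a time $O(L^2)$, and what remains is the diffusion of its orientation. This agrees with the heuristics in \cite[Section 1.3]{COS}.

The assumption $N\ge3$ in Theorem \ref{th:main} is needed on the cycle, by \cite[Theorem 1.2]{COS}. Our last statement shows that it is needed on the segment too.

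\begin{theorem}[$XY$ model with free boundary]\label{th:xy}
Let $N=2$. There are absolute constants $c,C>0$ such that, for all $L\ge2$ and $\beta\ge1$,
\[
c\min\{\beta L+L^2,\ e^{2\beta}/\beta\}\le \Trel^\free(L,\beta)\le C(\beta L+L^2).
\]
In particular $\Trel^\free(L,\beta)$ is of order $\beta L+L^2$ for $L\le e^\beta/\sqrt\beta$.
\end{theorem}

\subsection{Discussion and open problems}
With one spin fixed, the periodic chain is a discrete version of a Brownian loop on the sphere, of duration $L/\beta$. Functional inequalities for such loops depend on the geometry, and can fail on simply connected manifolds \cite{Eb}. Logarithmic Sobolev inequalities with an added potential go back to Gross \cite{Gr} and to Gong and Ma \cite{GM}. Discretized loops were studied in \cite{Eb2,CLW}, which led to a quantitative weak Poincar\'e inequality under positive Ricci curvature. Very recently Lin and Wu \cite{LW} proved the logarithmic Sobolev inequality for Brownian loops of any fixed duration on the round sphere, with the Cameron--Martin gradient. This is the closest result in the continuum. It does not address uniformity in the duration or in a discretization, and we do not use it. For continuum analogues of the chain with a free end, see \cite{RWZZ,CWZZ}.

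Let us describe the proof. The chain with a free end is treated one increment at a time, as in \cite{COS}. To pass to the cycle we adapt the deformation of paths into loops from \cite{Gr}. This produces a potential proportional to $|J|^2$, where $J=\sum_i S_{i-1}\wedge S_i$ is the total spin current. The main work is to bound this potential by the Dirichlet form, with the correct dependence on $L$ and $\beta$. A current that is not small makes the chain unstable under a helical field of rotations, which needs three spin components. A small current is incompatible with the chain being closed. The resulting defective inequality is combined with a weak Poincar\'e inequality, following a principle from \cite{Ai,RW}. Chains longer than the correlation length are then handled by the bisection method \cite{Ma,Ce}.

We have not tracked the dependence of the constants on $N$. Nor do we know whether $\beta^{-2}\Trel^\#$ converges when $\beta\to\infty$ and $L/\beta$ tends to a limit in $(0,\infty]$. The method is one dimensional, and does not bear on the conjectures of \cite{COS} in higher dimension.

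\subsection{Notation and standard facts}
Throughout, $\beta\ge1$. The constants $c,C>0$ may change from line to line. They depend only on $N$, and on $K\geq1$ in statements that assume $\tau\le K$. Any other dependence is indicated. Test functions are smooth, and derivatives of vector valued functions are measured in the Hilbert--Schmidt norm.

For a probability measure $m$ on a product of spheres let $\cE(f)=m(|Df|^2)$. Let $\gP(m)$ and $\gLS(m)$ be the best constants in $\Var_mf\le\gP\cE(f)$ and $\Ent_mf^2\le\gLS\cE(f)$. Thus $\Trel=\beta\gP(\mu)$ and $\TLS=\beta\gLS(\mu)$. We recall from \cite[Chapters 4 and 5]{BGL} that $2\gP\le\gLS$, that $\gP(\nu)=1/(N-1)$ and $\gLS(\nu)<\infty$, and that by Rothaus' lemma
\begin{equation}\label{eq:rothaus}
\Ent_mf^2\le a\,\cE(f)+b\,m(f^2)\ \text{ for all }f\quad\Longrightarrow\quad \gLS(m)\le a+(b+2)\gP(m).
\end{equation}
The functional $\Ent_m$ is convex and homogeneous, hence subadditive. Jensen's inequality gives
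\begin{equation}\label{eq:support}
\Ent_mf^2\ge m(f^2)\log\frac1{m(f\ne0)}.
\end{equation}

\section{Free boundary conditions}

In this section $N\ge2$. We set up the tools used in the whole paper and apply them to the chain with one fixed end and one free end.

\subsection{The transfer kernel}
Let $k(x,y)=e^{\beta x\cdot y}/\int e^{\beta x\cdot z}\nu(dz)$, and let $k_n$ be the $n$-step transition density of this Markov kernel with respect to $\nu$. Let $\bP=\bP_n^x$ be the law of the Markov chain $S_0=x,S_1,\dots,S_n$. Let $\bB=\bB_n^{x,y}$ be the bridge obtained by conditioning on $S_n=y$. We always write
\[
\tau=n/\beta .
\]
Given that its first spin equals $x$, the free chain has law $\bP^x_{L-1}$ and the periodic chain has law $\bB_L^{x,x}$, after a shift of the labels.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[(a)] $\int y\,k(x,y)\nu(dy)=\lambda x$, where $0<\lambda<1$ and $1-\lambda\le C/\beta$.
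\item[(b)] $k_n(x,y)$ is a non-decreasing function of $x\cdot y$.
\item[(c)] If $\tau\ge1$, then $|k_n-1|\le Ce^{-c\tau}$.
\item[(d)] If $\tau\le K$, then $k_n\le C\tau^{-(N-1)/2}$ and $k_n(x,x)\ge c\tau^{-(N-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from symmetry and the bounds $2\theta^2/\pi^2\le1-\cos\theta\le\theta^2/2$ on $[0,\pi]$. For (b), suppose $x\cdot y>x\cdot y'$, and let $z\mapsto z'$ be the reflection exchanging $y$ and $y'$. Then
\[
k_{n+1}(x,y)-k_{n+1}(x,y')=\int_{z\cdot y>z\cdot y'}\big(k_n(x,z)-k_n(x,z')\big)\big(k(z,y)-k(z,y')\big)\nu(dz),
\]
and both factors are non-negative by induction.

By the Funk--Hecke formula, $k$ acts on spherical harmonics of degree $\ell$ as multiplication by $\lambda_\ell=I_{\ell+N/2-1}(\beta)/I_{N/2-1}(\beta)>0$, where $I_a$ is the modified Bessel function. For $a\ge0$ one has \cite{Am}
\[
\frac{I_{a+1}(\beta)}{I_a(\beta)}\le\frac{\beta}{a+\frac12+\sqrt{\beta^2+(a+\frac12)^2}}\le\frac\beta{\beta+a+\frac12}.
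\]
Hence $\lambda_\ell\le(1+\ell/(2\beta))^{-\ell/2}\le\exp(-c\min\{\ell^2/\beta,\ell\})$. For $\ell\ge1$, the kernel of the projection on the harmonics of degree $\ell$ is bounded by the dimension of that space, which is at most $C\ell^{N-2}$. Therefore
\[
|k_n-1|\le C\sum_{\ell\ge1}\ell^{N-2}\big(e^{-c\tau\ell^2}+e^{-cn\ell}\big).
\]
As $n\ge\max\{1,\tau\}$, this gives (c) and the upper bound in (d). Finally $\bP(|S_n-x|^2)=2(1-\lambda^n)\le C\tau$. So half of the mass of $k_n(x,\cdot)\nu$ lies within distance $C\sqrt\tau$ of $x$, and the lower bound in (d) follows from (b).
\end{proof}

\subsection{Rotation fields}
Let $\so$ be the space of antisymmetric $N\times N$ matrices, with scalar product $\langle A,A'\rangle=\frac12\operatorname{tr}(A^TA')$. The norm $|A|$ dominates the operator norm $\|A\|_{\rm op}$. For $a,b\in\R^N$ let $a\wedge b=ba^T-ab^T$. Then
\[
\langle A,a\wedge b\rangle=b\cdot Aa,\qquad [A,a\wedge b]=Aa\wedge b+a\wedge Ab,\qquad \langle A,[A',A'']\rangle=\langle[A,A'],A''\rangle .
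\]
The energy and the current of the bond $i\in\{1,\dots,n\}$, and their totals, are
\[
u_i=1-S_{i-1}\cdot S_i,\qquad w_i=S_{i-1}\wedge S_i,\qquad U=\sum_iu_i,\qquad J=\sum_iw_i .
\]
They satisfy
\begin{equation}\label{eq:bond}
|S_i-S_{i-1}|^2=2u_i,\qquad |w_i|^2=u_i(2-u_i),\qquad S_i-S_{i-1}=w_iS_{i-1}-u_iS_{i-1}.
\end{equation}

In this subsection $m$ is either $\bP$ or $\bB$. In both cases it has density proportional to $e^{-\beta U}$ in the spins that are not fixed. Put $\xi_if=S_i\wedge D_if$ for those spins, and $\xi_if=0$ for the fixed ones. Then $|\xi_if|=|D_if|$, and $\langle T,\xi_if\rangle$ is the derivative of $f$ when $S_i$ moves with velocity $TS_i$. Rotating all the spins from the $i$-th onwards leads to
\[
\eta_if=\sum_{j\ge i}\xi_jf,\qquad \Gamma f=\frac1\beta\sum_{i=1}^n|\eta_if|^2\le n\tau|Df|^2 .
\]

A \emph{profile} is a deterministic sequence $A_0,\dots,A_n$ in $\so$ with $A_0=0$, and also $A_n=0$ if $m=\bB$. With $\nabla_iA=A_i-A_{i-1}$, it defines the divergence free vector field
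\begin{equation}\label{eq:VA}
V_Af=\sum_i\langle A_i,\xi_if\rangle=\sum_i\langle\nabla_iA,\eta_if\rangle .
\end{equation}
Direct differentiation gives
\begin{gather}
V_AU=\sum_i\langle\nabla_iA,w_i\rangle,\qquad V_Aw_i=[A_{i-1},w_i]+S_{i-1}\wedge(\nabla_iA)S_i,\label{eq:first}\\
V_A^2U=\sum_i\big\langle[\nabla_iA,A_{i-1}],w_i\big\rangle+\sum_i(\nabla_iA)S_{i-1}\cdot(\nabla_iA)S_i .\label{eq:second}
\end{gather}

\begin{lemma}\label{lem:ibp}
Let $V$ be a smooth vector field and $h=\beta VU-\operatorname{div}V$. Then $m(V\varphi)=m(h\varphi)$ for all $\varphi$, and
\[
-m(f^2\,Vh)\le m\big((Vf)^2\big),\qquad m(f^2h^2)\le4m\big((Vf)^2\big)+2m(f^2\,Vh).
\]
\end{lemma}

\begin{proof}
The identity is integration by parts. For $\varphi=hf^2$ it reads $m(f^2h^2)=m(f^2Vh)+2m(hfVf)$. Now bound $2hfVf$ by $f^2h^2+(Vf)^2$, or by $\frac12f^2h^2+2(Vf)^2$.
\end{proof}

For a real valued profile $a$ put $V_af=\sum_ia_i\xi_if=\sum_i(\nabla_ia)\,\eta_if\in\so$. Apply Lemma \ref{lem:ibp} to the profiles $aT$ and sum over $T$ in an orthonormal basis of $\so$. The commutators in \eqref{eq:second} vanish, and $\sum_TT^TT=(N-1)\mathrm{Id}$. We obtain
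\begin{gather}
(N-1)\beta\,m\Big(f^2\sum_i(\nabla_ia)^2(u_i-1)\Big)\le m(|V_af|^2),\label{eq:T1}\\
\beta^2\,m\Big(f^2\Big|\sum_i(\nabla_ia)w_i\Big|^2\Big)\le4m(|V_af|^2)+2(N-1)\beta\,m(f^2)\sum_i(\nabla_ia)^2.\label{eq:T2}
\end{gather}
The first of these controls the number $\cN=\#\{i:u_i\ge1.8\}$ of nearly antipodal bonds.

\begin{lemma}\label{lem:bad}
If $m=\bP$, or if $m=\bB$ and $n\ge3$, then $\beta\,m(\cN f^2)\le C\big(\cE(f)+\tau\,m(f^2)\big)$.
\end{lemma}

\begin{proof}
Fix $i$, and choose three consecutive bonds that include $i$. Let $a$ have increment $2$ at $i$, increment $-1$ at the other two bonds, and $0$ elsewhere. If $m=\bP$ and $n\le2$, keep only the increment at $i$. On $\{u_i\ge1.6\}$ the sum on the left of \eqref{eq:T1} is at least $4\cdot0.6-2>0$. So $m(g^2)\le C\beta^{-1}\cE_i(g)$ for $g$ supported there, where $\cE_i$ involves only the spins within distance two of $i$. Multiplying $f$ by a cutoff function of $u_i$, we get for $r\in\{1.6,1.7\}$
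\[
m(f^2\1_{u_i\ge r+0.1})\le C\beta^{-1}\big(\cE_i(f)+m(f^2\1_{u_i\ge r})\big).
\]
The two bounds together give $m(f^2\1_{u_i\ge1.8})\le C\beta^{-1}\cE_i(f)+C\beta^{-2}m(f^2)$. Sum over $i$.
\end{proof}

\subsection{Inequalities for one increment}
\begin{lemma}\label{lem:step}
Let $\sigma=k(x,\cdot)\nu$ and $u(s)=1-x\cdot s$. Then $\Var_\sigma f\le C\beta^{-1}\sigma(|Df|^2)$, and
\[
\Ent_\sigma f^2\le C\beta^{-1}\sigma(|Df|^2+f^2)+C\beta\,\sigma(f^2\1_{u\ge1.9}).
\]
\end{lemma}

\begin{proof}
Let $\sigma'$ be $\sigma$ conditioned on the cap $\{u\le1.95\}$. The cap has $\sigma$-measure at least $\max\{\frac12,1-C/\beta\}$. Map $s=x\cos\theta+v\sin\theta$, with $v\perp x$ a unit vector, to $2\sin(\theta/2)v$. This is a bi-Lipschitz map from the cap to a ball of $\R^{N-1}$, and it turns $u$ into half the squared norm. Up to a density bounded above and below, the image of $\sigma'$ is thus a Gaussian measure of covariance $\beta^{-1}\mathrm{Id}$ conditioned on a ball. The Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma \cite{BGL} give $\gP(\sigma')\le\gLS(\sigma')\le C/\beta$.

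Take smooth functions of $u$ with $\chi_0^2+\chi_1^2=1$, where $\chi_0$ vanishes off the cap and $\chi_1$ vanishes on $\{u\le1.9\}$. Put $g=f\chi_1$. By \eqref{eq:T1} with $n=1$,
\[
\sigma(g^2)\le C\beta^{-1}\sigma(|Dg|^2)\le C\beta^{-1}\big(\sigma(|Df|^2)+\sigma'(f^2)\big).
\]
Since $\sigma(f^2)\le\sigma'(f^2)+\sigma(g^2)$, the variance bound follows by centering $f$ under $\sigma'$.

For the entropy we use $\Ent_\sigma f^2\le\Ent_\sigma(f\chi_0)^2+\Ent_\sigma g^2$. The first term is at most
\[
\Ent_{\sigma'}(f\chi_0)^2-\sigma(f^2)\log\sigma(u\le1.95)\le C\beta^{-1}\sigma(|Df|^2+f^2).
\]
For the second, Jensen's and Sobolev's inequalities give $\Ent_\nu\psi^2\le C+C\log(1+\nu(|D\psi|^2))$ when $\nu(\psi^2)=1$. Hence $\Ent_\nu\psi^2\le\beta^{-1}\nu(|D\psi|^2)+C\beta\,\nu(\psi^2)$ for all $\psi$. Take $\psi=g\sqrt{k(x,\cdot)}$, and use $|\log k|\le2\beta$ and $|D\log k|\le\beta$. This yields $\Ent_\sigma g^2\le2\beta^{-1}\sigma(|Dg|^2)+C\beta\,\sigma(g^2)$, as required.
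\end{proof}

\subsection{The chain with a free end}
\begin{proposition}\label{prop:free}
Let $\cN'=\#\{i:u_i\ge1.9\}$. For every $n\ge1$,
\begin{gather}
\Var_\bP f\le C\,\bP(\Gamma f),\label{eq:freeP}\\
\Ent_\bP f^2\le C\big(\bP(\Gamma f)+\tau\,\bP(f^2)+\beta\,\bP(\cN'f^2)\big).\label{eq:freeLS}
\end{gather}
Consequently $\gP(\bP)\le Cn\tau$, and $\gLS(\bP)\le Cn$ if $\tau\le K$.
\end{proposition}

\begin{proof}
Write $\bP_i$ for the conditional expectation given $S_0,\dots,S_i$. Rotation invariance of $k$ gives $\xi_i\bP_if=\bP_i(\eta_if)$. By the Cauchy--Schwarz inequality, both $|D_i\bP_if|^2$ and $|D_i(\bP_if^2)^{1/2}|^2$ are at most $\bP_i(|\eta_if|^2)$. For the entropy we may assume here that $f>0$, by approximating $|f|$ with $\sqrt{f^2+\varepsilon}$. Now
\[
\Var_\bP f=\sum_i\bP\big(\Var_{\bP_{i-1}}(\bP_if)\big),\qquad \Ent_\bP f^2=\sum_i\bP\big(\Ent_{\bP_{i-1}}(\bP_if^2)\big),
\]
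and Lemma \ref{lem:step}, applied to the spin $S_i$, gives \eqref{eq:freeP} and \eqref{eq:freeLS}. The last assertions follow from $\Gamma f\le n\tau|Df|^2$, Lemma \ref{lem:bad} and \eqref{eq:rothaus}.
\end{proof}

\section{$O(N)$ on the cycle}\label{sec:cycle}

In this section $N\ge3$, $n\ge3$, $\tau\le K$, and the measure is the bridge $\bB=\bB^{x,y}_n$.

\subsection{General strategy}
Using Lemma \ref{lem:kernel}(c), fix $K_0=K_0(N)\ge3$ such that $|k_n-1|\le\frac12$ when $\tau\ge K_0$. Call the bridge \emph{admissible} if $x=y$ or $\tau\ge K_0$. The first case describes short cycles. The second provides the blocks into which long chains will be cut. In both cases
\begin{equation}\label{eq:adm}
c\tau^{-(N-1)/2}\le k_n(x,y)\le C\tau^{-(N-1)/2}.
\end{equation}

\begin{proposition}\label{prop:bridge}
Every admissible bridge with $\tau\le K$ satisfies $\gP(\bB)\le Cn\tau$ and $\gLS(\bB)\le Cn$.
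\end{proposition}

We first estimate the current $J$, then compare $\bB$ with $\bP$, and finally combine the two. Given a test function $f$, we write
\begin{gather*}
\rho(\varphi)=\bB(\varphi f^2),\qquad F=\bB(f^2),\qquad G=\bB(\Gamma f),\\
Q=F+G,\qquad Q_*=F+n\,\cE(f).
\end{gather*}
By the bound on $\Gamma$ and Lemma \ref{lem:bad},
\begin{equation}\label{eq:QQ}
G\le\tau Q_*,\qquad Q\le CQ_*,\qquad \rho(\cN)\le C\beta^{-1}Q_*\le C\tau Q_* .
\end{equation}
Cutoff functions of $J$ may have a large full gradient. For this reason we differentiate them only along the fields $\eta_i$ and along slowly varying profiles.

\subsection{Controlling the current}
\subsubsection*{Step 1: The current is nearly constant along the chain}
Put
\[
\tilde w_i=w_i-J/n,\qquad M_i=\sum_{j\le i}\tilde w_j,\qquad \partial_i=\eta_i-\frac1n\sum_{j=1}^n\eta_j .
\]
Then $\partial_i=V_a$ for the profile with increments $\nabla_ja=\1_{j=i}-1/n$. Hence $\partial_iU=\tilde w_i$. Also $\sum_i|\partial_if|^2\le\beta\,\Gamma f$.

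\begin{lemma}\label{lem:fluct}
\begin{enumerate}
\item[(a)] For real numbers $|b_i|\le1$ we have $\rho(|\sum_ib_i\tilde w_i|^2)\le C\tau Q$. In particular $\rho(|M_i|^2)\le C\tau Q$.
\item[(b)] $\rho(\sum_i|\tilde w_i|^2)\le C\tau Q$.
\item[(c)] $|\eta_iJ|\le C(1+|J|+|M_i|)$. Hence $\rho(\Gamma(\chi(J)))\le C(\chi)\tau Q$ for $\chi\in C_c^\infty(\so)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use \eqref{eq:T2} with $\nabla_ia=b_i-\frac1n\sum_jb_j$. Then $\sum_i(\nabla_ia)^2\le n$ and $|V_af|^2\le n\beta\,\Gamma f$. For (b), apply \eqref{eq:T2} to each $\partial_i$ and sum. This gives the bound $4G/\beta+2(N-1)\tau F$. For (c), note that $\eta_n=0$. For $i<n$, rotating $S_i,\dots,S_{n-1}$ with unit angular velocity $T$ changes $J$ at rate $[T,\sum_{i<j<n}w_j]+O(1)$, and $\sum_{i<j<n}w_j=(1-i/n)J-M_i-w_n$. The second claim then follows from (a).
\end{proof}

Since $u_i\le5|w_i|^2$ when $u_i\le1.8$, and $|w_i|^2\le2u_i$ always, we also have
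\begin{equation}\label{eq:energy}
\frac{|J|^2}{2n}\le U\le5\sum_i|\tilde w_i|^2+\frac{5|J|^2}n+2\cN .
\end{equation}

\subsubsection*{Step 2: A large current is unstable}
For orthonormal vectors $e_1,e_2,e_3$ put
\[
J_{12}=\langle e_1\wedge e_2,J\rangle,\qquad q=\frac1{2n}\sum_{i=1}^n\big((e_3\cdot S_{i-1})^2+(e_3\cdot S_i)^2\big)\in[0,1].
\]

\begin{lemma}\label{lem:helix}
Let $p\ge1$ be an integer and $\omega=2\pi p/n$. There is a family $\mathcal A_p$ of four profiles, with $|A_i|\le C$ and $|\nabla_iA|\le Cp/n$, such that for all $g$
\[
\bB\Big(\big(n\sin(\omega)J_{12}-2\pi^2p^2(1+q)\big)g^2\Big)\le\tau\,\bB\Big(g^2+\sum_{A\in\mathcal A_p}(V_Ag)^2\Big).
\]
\end{lemma}

\begin{proof}
For $\alpha\in\{0,\pi/2\}$ let
\[
v_i=\cos(\omega i+\alpha)e_1+\sin(\omega i+\alpha)e_2,\qquad E_i=e_3\wedge v_i,
\]
and define the profiles $A_i=E_i-E_0$ and $A'_i=[E_0,A_i]$. Since $[E_i,E_{i-1}]=v_i\wedge v_{i-1}=-\sin(\omega)\,e_1\wedge e_2$, we have $[\nabla_iA,A_{i-1}]=-\sin(\omega)\,e_1\wedge e_2+\nabla_iA'$. By \eqref{eq:first} and \eqref{eq:second},
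\[
V_A^2U\le-\sin(\omega)J_{12}+V_{A'}U+\frac12\sum_i\big(|(\nabla_iE)S_{i-1}|^2+|(\nabla_iE)S_i|^2\big).
\]
For a unit vector $s$ we have $|(\nabla_iE)s|^2=|\nabla_iv|^2(e_3\cdot s)^2+(\nabla_iv\cdot s)^2$. The two values of $\alpha$ give orthogonal vectors $\nabla_iv$ of the same length, at most $\omega$. So the average of $|(\nabla_iE)s|^2$ over $\alpha$ is at most $\frac12\omega^2(1+(e_3\cdot s)^2)$. The last term of the display therefore has average at most $\frac12n\omega^2(1+q)$.

By Lemma \ref{lem:ibp},
\begin{gather*}
-\beta\,\bB(g^2V_A^2U)\le\bB\big((V_Ag)^2\big),\\
\beta\,\bB(g^2V_{A'}U)=2\bB(gV_{A'}g)\le\bB\big(g^2+(V_{A'}g)^2\big).
\end{gather*}
Add these inequalities, average over $\alpha$, and multiply by $\tau$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $R=40N$. For all $x,y$ we have $\rho(|J|^2\1_{|J|\ge R})\le C\tau Q_*$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be any three distinct vectors of the canonical basis. Fix $\chi\in C_c^\infty(\so)$ supported in $\{J_{12}\ge20\}$ and equal to $1$ on $\{J_{12}\ge40,\ |J|\le80N\}$. For $p=1,2,4,\dots$ apply Lemma \ref{lem:helix} to $g=f\chi(J/p)$. As $|J|\le n$, only $p\le n/20$ matters, and then $n\sin\omega\ge4p$. On the support of $g$ the coefficient of $g^2$ on the left is thus at least $80p^2-4\pi^2p^2\ge40p^2$.

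This support lies in an event $\{20p\le|J|\le Cp\}$, whose indicator we denote by $\1_p$. Note that $\sum_p\1_p\le C$. For $A\in\mathcal A_p$ we have $(V_Af)^2\le Cn|Df|^2$. On the same event, \eqref{eq:first} gives
\[
|V_AJ|\le Cp+|Y_A|,\qquad Y_A=\sum_i[A_{i-1},\tilde w_i].
\]
Expanding $A$ in a basis of $\so$, we get $\rho(|Y_A|^2)\le C\tau Q$ from Lemma \ref{lem:fluct}(a). Altogether
\[
p^2\rho\big(\chi(J/p)^2\big)\le C\tau\,\bB\big(\1_p\,(f^2+n|Df|^2)\big)+C\tau^2p^{-2}Q .
\]
The sum of the right side over $p$ is at most $C\tau Q_*$.

If $|J|\ge R$, then the largest entry of $J$ is at least $|J|/N\ge40$. For a suitable choice of $e_1,e_2$ and $p$, this entry is $J_{12}$ and lies in $[40p,80p]$. Then $|J|\le80Np$ and $\chi(J/p)=1$. Summing over the choices of basis vectors finishes the proof.
\end{proof}

\subsubsection*{Step 3: Using that the chain is closed}
Now let $x=y$. If the current were constant and the steps small, then $S_i$ would be close to $e^{iJ/n}x$, and $J$ would generate a closed geodesic through $x$. We measure the failure of this by
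\[
\Psi=\kappa+\big(|J|^2-|Jx|^2\big)+|e^{-J}x-x|^2,\qquad \kappa=\frac1n\sum_{i=1}^n\big(|J|^2-|JS_{i-1}|^2\big).
\]
The three terms of $\Psi$ are non-negative. Since $|e^{{\rm i}t}-1|\ge c|t|$ for $|t|\le4$, the spectral theorem gives $|e^{-J}x-x|\ge c|Jx|$ when $\|J\|_{\rm op}\le4$. Hence
\begin{equation}\label{eq:coercive}
\Psi\ge c|J|^2\qquad\text{if }\|J\|_{\rm op}\le4 .
\end{equation}
Fix $\zeta\in C_c^\infty(\so)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{|J|\le R+1\}$. We write $\zeta$ for $\zeta(J)$, and put $X=\rho(\min\{|J|^2,1\})$.

\begin{lemma}\label{lem:closed}
If $x=y$, then $\rho(\zeta\Psi)\le C\big(\sqrt{\tau XG}+\tau Q+X/n+\rho(\cN)\big)$.
\end{lemma}

\begin{proof}
We express $\Psi$ through the $\tilde w_i$, with errors that are uniform for $J$ in the support of $\zeta$. For a unit vector $s$, the matrix $J-s\wedge Js$ is orthogonal to every $s\wedge s'$, and its scalar product with $J$ is $|J|^2-|Js|^2$. Hence
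\[
\kappa=-\sum_i\langle J-S_{i-1}\wedge JS_{i-1},\tilde w_i\rangle .
\]
Next, by \eqref{eq:bond} and the identity $Js\cdot J^2s=0$,
\begin{align*}
|J|^2-|Jx|^2&=\kappa+\sum_i\big(1-\tfrac in\big)\big(|JS_i|^2-|JS_{i-1}|^2\big)\\
&=\kappa+2\sum_i\big(1-\tfrac in\big)JS_{i-1}\cdot J\tilde w_iS_{i-1}+O(U).
\end{align*}
Finally $S_i-e^{J/n}S_{i-1}=\tilde w_iS_{i-1}+O(u_i+|J|^2/n^2)$. Telescoping, and using $S_0=S_n=x$ and \eqref{eq:energy}, we find
\[
e^{-J}x-x=\sum_ie^{-iJ/n}\big(S_i-e^{J/n}S_{i-1}\big)=\sum_ie^{-iJ/n}\tilde w_iS_{i-1}+O(U).
\]
It follows that $\zeta\Psi=\sum_i\langle\Phi_i(S_{i-1},J),\tilde w_i\rangle+O(\zeta U)$, where
\[
\Phi_i(s,J)=\zeta(J)\Big(-2(J-s\wedge Js)-2\big(1-\tfrac in\big)s\wedge J^2s+s\wedge e^{iJ/n}(e^{-J}x-x)\Big).
\]
The functions $\Phi_i$ have compact support and uniformly bounded first derivatives. They vanish at $J=0$, so $|\Phi_i|\le C\min\{|J|,1\}$.

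Lemma \ref{lem:ibp} gives $\beta\,\bB(\varphi\tilde w_i)=\bB(\partial_i\varphi)$. Apply this to the components of $f^2\Phi_i$, and use $|\partial_iS_{i-1}|\le C$ and Lemma \ref{lem:fluct}. We get
\begin{align*}
\Big|\rho\Big(\sum_i\langle\Phi_i,\tilde w_i\rangle\Big)\Big|
&\le\frac C\beta\sum_i\bB\big(\min\{|J|,1\}\,|f|\,|\partial_if|\big)+\frac C\beta\sum_i\rho(1+|M_i|)\\
&\le C\sqrt{\tau XG}+C\tau Q .
\end{align*}
Lastly, $\rho(\zeta U)\le C(\tau Q+X/n+\rho(\cN))$ by \eqref{eq:energy} and Lemma \ref{lem:fluct}(b).
\end{proof}

\subsubsection*{Step 4: Combining the estimates}
A closed geodesic has length at least $2\pi$. On the other hand, when $q$ is small and $n$ is large, Lemma \ref{lem:helix} detects an instability from $J_{12}\approx\pi$ onwards. So the ranges covered by Steps 2 and 3 overlap.

\begin{proposition}\label{prop:current}
\begin{enumerate}
\item[(a)] Every admissible bridge satisfies $\rho(|J|^2+U)\le C\tau Q_*$.
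\item[(b)] There is $\delta=\delta(N,K)\in(0,1]$ such that, if $x=y$ and $f$ is supported in $\{|J|^2+U\le\delta\}$, then $\rho(|J|^2)\le C\tau Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:QQ}, \eqref{eq:energy} and Lemma \ref{lem:fluct}(b), in (a) it suffices to bound $\rho(|J|^2)$. When $\tau\ge K_0$ this bound is immediate from Lemma \ref{lem:large}. So let $x=y$. We distinguish two cases, according to a constant $n_0=n_0(N,K)\ge12$ chosen in the first one.

\smallskip\noindent\emph{The case $n\ge n_0$.}
Let $J^0\in\so$ satisfy $\|J^0\|_{\rm op}\ge4$ and $|J^0|\le R$. By the normal form of antisymmetric matrices, there are orthonormal $e_1,e_2,e_3$ with $J^0=\|J^0\|_{\rm op}\,e_1\wedge e_2+J'$ and $J'e_1=J'e_2=0$. Then $|J^0|^2-|J^0s|^2\ge16(e_3\cdot s)^2$ for all unit vectors $s$. Hence, whenever $J$ lies in a small neighbourhood of $J^0$ that does not depend on $n$,
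\[
J_{12}\ge3.9,\qquad q\le\kappa+0.01,\qquad \zeta=1 .
\]
Let $\chi\in C_c^\infty(\so)$ be supported in this neighbourhood, and apply Lemma \ref{lem:helix} with $p=1$ to $g=f\chi(J)$. As $n\sin(2\pi/n)\ge6$ for $n\ge12$, the coefficient of $g^2$ on the left is at least
\[
23.4-2\pi^2(1.01+\kappa)\ge3-20\Psi .
\]
On the right, $\tau(V_Ag)^2\le C\,\Gamma g$ by \eqref{eq:VA}. With Lemma \ref{lem:fluct}(c) we obtain
\[
\rho(\chi(J)^2)\le C(\chi)\big(\rho(\zeta\Psi)+G+\tau Q\big).
\]
Finitely many such functions $\chi$, depending only on $N$, satisfy $\sum\chi^2\ge1$ on the compact set of all these $J^0$. The remaining values of $J$ are covered by \eqref{eq:coercive} and Lemma \ref{lem:large}. Using \eqref{eq:QQ} and Lemma \ref{lem:closed}, we arrive at
\[
X\le C\big(\rho(\zeta\Psi)+\tau Q_*\big)\le C\big(\sqrt{\tau XG}+X/n+\tau Q_*\big).
\]
If $n_0$ is large, this gives $X\le C\tau Q_*$, and (a) follows from Lemma \ref{lem:large}.

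In (b) we have $\cN=0$ and $|J|\le1$ on the support of $f$. So $X=\rho(|J|^2)$, and \eqref{eq:coercive} and Lemma \ref{lem:closed} give $X\le C(\sqrt{\tau XG}+\tau Q+X/n)$. Hence $X\le C\tau Q$ if $n_0$ is large.

\smallskip\noindent\emph{The case $n<n_0$.}
Constants may now depend on $n$. Since the chain is closed, $J=\sum_i(S_{i-1}-x)\wedge(S_i-S_{i-1})$, and therefore
\begin{equation}\label{eq:area}
|J|\le\Big(\sum_i|S_i-S_{i-1}|\Big)^2\le2nU .
\end{equation}
Take $\delta=1/(40n_0)$. On $\{U\le\delta\}$, \eqref{eq:energy} and \eqref{eq:area} give $U\le5\sum_i|\tilde w_i|^2+U/2$. There we thus have $|J|^2\le2nU\le20n\sum_i|\tilde w_i|^2$, and (b) follows from Lemma \ref{lem:fluct}(b).

For (a) we sum the second variation of $U$ over conformal vector fields. This is a classical device for maps into spheres; for spin configurations on graphs see \cite{MTG}. For $e\in\R^N$, let $V_e$ move each spin $s$ with velocity $e-(e\cdot s)s-(x\wedge e)s$. This velocity vanishes at $s=x$, so the boundary condition is respected. With $e$ running over an orthonormal basis in the sums, one computes
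\[
V_eu_i=-u_i\,e\cdot(S_{i-1}+S_i),\qquad \sum_eV_e(e\cdot S_i)=(N-1)(1-x\cdot S_i).
\]
Since $|S_{i-1}+S_i|^2=4-2u_i$, it follows that
\[
-\sum_eV_e^2U-(N-1)V_xU=\sum_i\big(2(N-3)u_i+2u_i^2\big)\ge\frac2nU^2 .
\]
These vector fields do not depend on $\beta$ and have bounded derivatives. So Lemma \ref{lem:ibp} gives $-\beta\rho(V_e^2U)\le CQ_*$ and $\beta|\rho(V_xU)|\le CQ_*$. Thus $\rho(U^2)\le C\tau Q_*$, and (a) follows from \eqref{eq:area}.
\end{proof}

\subsection{Comparison with a free end}
We write $\hat S$ for a configuration of the chain $\bP=\bP_n^x$, and put hats on the corresponding objects $\hat w_i,\hat U,\hat J,\hat\eta_i,\hat\Gamma$. For $z\in\bS^{N-1}\setminus\{-y\}$ let $\Lambda=\Lambda(z)=y\wedge\exp_y^{-1}(z)$, where $\exp_y$ is the Riemannian exponential map. Then $\Lambda$ is smooth, $e^\Lambda y=z$, and $|\Lambda|$ is the geodesic distance from $y$ to $z$. Given a bridge configuration $S$, set
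\[
\hat S_i=O_iS_i,\qquad O_i=e^{i\Lambda/n},\qquad 0\le i\le n .
\]
This makes $(S,z)$ a system of coordinates on $\{\hat S_n\ne-y\}$, with $z=\hat S_n$. The change of coordinates preserves $\nu^{\otimes n}$. Hence
\begin{equation}\label{eq:density}
\bP(dS,dz)=k_n(x,y)\,e^{-W}\,\bB(dS)\,\nu(dz),
\end{equation}
where
\[
W=\beta(\hat U-U)=\beta\sum_iS_{i-1}\cdot(1-e^{\Lambda/n})S_i=\beta\sum_i\hat S_{i-1}\cdot(e^{-\Lambda/n}-1)\hat S_i .
\]
Expanding the exponentials to first order, we get
\begin{equation}\label{eq:W}
|\tau W-\langle\Lambda,J\rangle|\le\tfrac12|\Lambda|^2,\qquad|\tau W-\langle\Lambda,\hat J\rangle|\le\tfrac12|\Lambda|^2 .
\end{equation}
For $|\Lambda|\le1$, the matrix $e^{\Lambda/n}-1-\Lambda/n$ has norm $O(|\Lambda|^2/n^2)$ and $z$-derivative $O(|\Lambda|/n^2)$. With Lemma \ref{lem:fluct}(c), this gives in that region
\begin{equation}\label{eq:DW}
\tau|D_zW|\le C(|J|+|\Lambda|),\qquad \tau|\eta_iW|\le C|\Lambda|\,(1+|J|+|M_i|).
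\end{equation}

\begin{lemma}\label{lem:chain}
On $\{|z+y|\ge\varepsilon\}$, every function $h(S,z)$ satisfies $\hat\Gamma h\le C(\varepsilon)\,(\Gamma h+\tau|D_zh|^2)$.
\end{lemma}

\begin{proof}
Rotate $\hat S_j,\dots,\hat S_n$ with angular velocity $T$, where $|T|=1$. Then $z$ has velocity $Tz$, and $S_i$ has velocity $A_iS_i$ with $A_i=\1_{i\ge j}O_i^{-1}TO_i-O_i^{-1}\dot O_i$. Here $A_0=0$. As $(t,z)\mapsto e^{t\Lambda(z)}$ is smooth, $|\nabla_iA|\le C(\varepsilon)(\1_{i=j}+1/n)$. The summation by parts in \eqref{eq:VA} holds pointwise and does not need $A_n=0$. It gives
\[
|\hat\eta_jh|\le C(\varepsilon)\Big(|\eta_jh|+\frac1n\sum_i|\eta_ih|+|D_zh|\Big).
\]
Square and sum over $j$.
\end{proof}

In the next two proofs $r=\frac1{10}\sqrt{\tau/K}\le\frac1{10}$. The cap $\{|\Lambda|\le r\}$ has $\nu$-measure of order $\tau^{(N-1)/2}$.

\begin{lemma}\label{lem:potential}
For all $x,y$ we have $\Ent_\bB f^2\le C\big(Q+\tau^{-1}\rho(|J|^2)+\beta\rho(\cN)\big)$.
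\end{lemma}

\begin{proof}
Assume $F=1$. Choose a smooth $\phi(z)$ that depends only on $|\Lambda|$, is supported in $\{|\Lambda|\le r\}$, and satisfies $\nu(\phi^2)=1$ and $\nu(|D\phi|^2)\le C/\tau$. Put
\[
h=k_n(x,y)^{-1/2}f(S)\,\phi(z)\,e^{W/2}.
\]
By \eqref{eq:density}, $h^2\bP$ is the product probability measure $\bar\rho=\rho\otimes\phi^2\nu$. Therefore
\[
\Ent_\bP h^2=\Ent_\bB f^2+\Ent_\nu\phi^2-\log k_n(x,y)+\bar\rho(W).
\]
By \eqref{eq:support} and Lemma \ref{lem:kernel}(d), $\Ent_\nu\phi^2-\log k_n(x,y)\ge-C$. By symmetry $\nu(\phi^2\Lambda)=0$, so \eqref{eq:W} gives $\bar\rho(W)\ge-C$. Thus $\Ent_\bB f^2\le\Ent_\bP h^2+C$.

We bound $\Ent_\bP h^2$ by \eqref{eq:freeLS}. On the support of $h$ we have $|\hat u_i-u_i|\le r/n\le0.1$, so $\bP(\hat\cN'h^2)\le\rho(\cN)$. By Lemma \ref{lem:chain} and \eqref{eq:DW},
\begin{align*}
\bP(\hat\Gamma h)&\le C\big(G+\tau\nu(|D\phi|^2)+\bar\rho(\Gamma W+\tau|D_zW|^2)\big)\\
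&\le C\Big(G+1+\tau^{-1}\rho(|J|^2)+\frac1n\sum_i\rho(|M_i|^2)\Big).
\end{align*}
Lemma \ref{lem:fluct}(a) completes the proof.
\end{proof}

\begin{lemma}\label{lem:weak}
For every $\varepsilon>0$, all admissible bridges satisfy $\Var_\bB f\le C(\varepsilon)\,G+\varepsilon\|f\|_\infty^2$.
\end{lemma}

\begin{proof}
Assume $\|f\|_\infty\le1$. Proposition \ref{prop:current}(a) and Lemma \ref{lem:fluct}(a), applied to the constant function, give $\bB(|J|^2+|M_i|^2)\le C\tau$. So there is $R_1=R_1(\varepsilon)$ such that the event
\[
\cG=\Big\{|J|+\frac1n\sum_i|M_i|\le R_1\sqrt\tau\Big\}
\]
has $\bB(\cG^c)\le\varepsilon/8$. Let $\cG'=\cG\times\{|\Lambda|\le r\}$. On $\cG'$ we have $|W|\le C(R_1)$ by \eqref{eq:W}. By \eqref{eq:adm} and \eqref{eq:density}, every function $\varphi(S)\ge0$ then satisfies
\begin{equation}\label{eq:below}
\bB(\varphi\1_\cG)\le C(R_1)\,\bP(\varphi\1_{\cG'}).
\end{equation}
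Let $Z=(\hat J,z-y)\in\so\times\R^N$. We have $\hat w_i=O_iw_iO_i^{-1}+O(|\Lambda|/n)$ and $w_i=J/n+M_i-M_{i-1}$. Summation by parts gives $|\hat J|\le|J|+C|\Lambda|(1+\frac1n\sum_i|M_i|)$. Hence $|Z|\le R_2\sqrt\tau$ on $\cG'$ for every sufficiently large $R_2$, depending on $R_1$.

We now build a cutoff that equals $1$ on $\cG'$. Let $\chi_0$ be a fixed smooth function of $Z/(R_2\sqrt\tau)$ with values in $[0,1]$, equal to $1$ for $|Z|\le R_2\sqrt\tau$ and to $0$ for $|Z|\ge2R_2\sqrt\tau$. By Lemma \ref{lem:kernel}(a), the $\hat w_i$ are martingale differences under $\bP$, with $\bP(|\hat w_i|^2)\le C/\beta$. Since $|\hat\eta_iZ|\le C(1+|\sum_{j>i}\hat w_j|)$, we get $\bP(\hat\Gamma\chi_0)\le CR_2^{-2}$.

Points have zero capacity in dimension $N-1\ge2$. So there is a smooth $\chi_1(z)\in[0,1]$, chosen in terms of $R_2$ only, that vanishes near $-y$, equals $1$ on $\{|z-y|\le1\}$, and has $\nu(|D\chi_1|^2)\le R_2^{-N-1}$. The product $\chi_0D\chi_1$ vanishes unless $2R_2\sqrt\tau\ge1$, and in that case $k_n\le CR_2^{N-1}$. Since $\hat\Gamma\chi_1=\tau|D\chi_1|^2$, the function $\chi=\chi_0\chi_1$ satisfies $\bP(\hat\Gamma\chi)\le CR_2^{-2}$.

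On the support of $\chi$ we have $|\Lambda|\le\pi R_2\sqrt\tau$, and $|W|\le C(R_2)$ by the second bound in \eqref{eq:W}. So Lemma \ref{lem:chain}, \eqref{eq:adm} and \eqref{eq:density} give $\bP(\chi^2\hat\Gamma f)\le C(R_2)G$. The function $\chi f(S)$ is smooth in $\hat S$, and \eqref{eq:freeP} yields
\[
\Var_\bP(\chi f)\le C(R_2)G+CR_2^{-2}.
\]
Let $a=\bP(\chi f)\in[-1,1]$. Since $\chi=1$ on $\cG'$, \eqref{eq:below} implies
\[
\Var_\bB f\le\bB\big((f-a)^2\big)\le\frac\varepsilon2+C(R_1)\big(C(R_2)G+CR_2^{-2}\big).
\]
It remains to take $R_2$ large.
\end{proof}

\subsection{Spectral gap: proof of Proposition \ref{prop:bridge}}
Lemma \ref{lem:potential}, Proposition \ref{prop:current}(a) and \eqref{eq:QQ} give the defective logarithmic Sobolev inequality
\begin{equation}\label{eq:defective}
\Ent_\bB f^2\le C\big(n\,\cE(f)+F\big).
\end{equation}
By \eqref{eq:rothaus}, it is enough to prove $\gP(\bB)\le Cn\tau$. We first show that, for some $\varepsilon_0=\varepsilon_0(N,K)>0$,
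\begin{equation}\label{eq:small}
\bB(f\ne0)\le\varepsilon_0\quad\Longrightarrow\quad F\le Cn\tau\,\cE(f).
\end{equation}

Suppose $\tau\le1$, so that $x=y$. Let $\chi\in[0,1]$ be a smooth function of $|J|^2+U$, equal to $1$ below $\delta/2$ and to $0$ above $\delta$, and put $g=\chi f$. On the support of $g$ we have $\cN=0$. Lemma \ref{lem:potential} and Proposition \ref{prop:current}(b), applied to $g$, give $\Ent_\bB g^2\le C\,\bB(\Gamma g+g^2)$. For small $\varepsilon_0$, \eqref{eq:support} turns this into $\bB(g^2)\le C\,\bB(\Gamma g)$. Lemma \ref{lem:fluct} and the bound $|\eta_iU|=|w_i-w_n|\le2$ give $\rho(\Gamma\chi)\le C\tau Q$. Therefore, by Proposition \ref{prop:current}(a) and \eqref{eq:QQ},
\[
F\le\bB(g^2)+\frac2\delta\rho(|J|^2+U)\le C(G+\tau Q+\tau Q_*)\le C\tau F+Cn\tau\,\cE(f).
\]
This proves \eqref{eq:small} for $\tau\le\tau_0$, where $\tau_0=\tau_0(N,K)>0$. For $\tau>\tau_0$ and small $\varepsilon_0$, \eqref{eq:support} and \eqref{eq:defective} give directly $F\le Cn\cE(f)\le C\tau_0^{-1}n\tau\cE(f)$.

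Now let $\bB(f)=0$ and $F=1$, and put $t=\varepsilon_0^{-1/2}$. Take a smooth $\psi:\R\to[-2t,2t]$ with $0\le\psi'\le1$ and $\psi(s)=s$ on $[-t,t]$. By Chebyshev's inequality, \eqref{eq:small} applies to $f-\psi(f)$. Applying Lemma \ref{lem:weak} to $\psi(f)$, we obtain
\[
1\le2\Var_\bB\psi(f)+2\bB\big((f-\psi(f))^2\big)\le C(\varepsilon)\,n\tau\,\cE(f)+8\varepsilon t^2 .
\]
The choice $\varepsilon=\varepsilon_0/16$ concludes the proof. \qed

\section{Proof of the theorems}

\subsection{Upper bounds for short chains}\label{sec:short}
Let $\mu=\mu^\#_{L,\beta}$, and let $m$ be its conditional law given $S_1$. The spin $S_1$ has law $\nu$. Rotation invariance gives $\xi_1\mu(f|S_1)=\mu(\sum_{i=1}^L\xi_if\,|S_1)$, where now $\xi_i=S_i\wedge D_i$ for every $i$. Hence $|D_1\mu(f|S_1)|^2$ is at most $L\,\mu(|Df|^2|S_1)$, and so is $|D_1\mu(f^2|S_1)^{1/2}|^2$ for $f>0$. Decomposing the variance and the entropy according to $S_1$, we get
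\begin{equation}\label{eq:unpin}
\gP(\mu)\le\gP(m)+\frac L{N-1},\qquad\gLS(\mu)\le\gLS(m)+CL .
\end{equation}
If $f$ is rotation invariant, then $\mu(f|S_1)$ is constant, and $\Var_\mu f\le\gP(m)\cE(f)$.

For free boundary conditions, Proposition \ref{prop:free} gives $\gP(m)\le CL^2/\beta$ for all $L$, and $\gLS(m)\le CL$ for $L\le K\beta$. For the cycle with $N\ge3$ and $3\le L\le K\beta$, Proposition \ref{prop:bridge} gives the same two bounds. They also hold for $L=2$, because $\mu^\per_{2,\beta}=\mu^\free_{2,2\beta}$.

After multiplication by $\beta$, this proves the upper bounds in Theorems \ref{th:main} and \ref{th:sharp} for $L\le K\beta$, for any fixed $K$. For free boundary conditions it proves the upper bounds in Theorems \ref{th:sharp} and \ref{th:xy} for all $L$.

\subsection{Upper bounds for long chains}
Let $N\ge3$. We use the following form of the entropy factorization of Cesi \cite{Ce}, and include its short proof.

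\begin{lemma}\label{lem:two}
Let $X_1,X_2$ be random variables under a probability measure $m$. Suppose that their joint law has a density in $[1-\varepsilon,1+\varepsilon]$ with respect to the product of its marginals. Then, for bounded $g\ge0$,
\[
(1-2\varepsilon)\Ent_mg\le m\big(\Ent_{m(\cdot|X_1)}g\big)+m\big(\Ent_{m(\cdot|X_2)}g\big).
\]
\end{lemma}

\begin{proof}
Assume $g>0$ and $m(g)=1$, and put $g_i=m(g|X_i)$. The right side equals $2\Ent_mg-\Ent_mg_1-\Ent_mg_2$. By Jensen's inequality, the hypothesis, and Pinsker's inequality,
\begin{align*}
\Ent_mg_1+\Ent_mg_2-\Ent_mg&\le\log m(g_1g_2)\le m\big((g_1-1)(g_2-1)\big)\\
&\le\varepsilon\,m(|g-1|)^2\le2\varepsilon\Ent_mg .\qedhere
\end{align*}
\end{proof}

Let $\gamma(n)$ be the supremum of $\gLS(\bP_n^x)$ and $\gLS(\bB_n^{x,y})$ over $x,y$. Let $K\ge3K_0$ be large, depending only on $N$, and suppose $\tau=n/\beta>K$. The constants in the recursion below do not depend on $K$. Put $s=\lfloor\sqrt\tau\rfloor$ and $d=\lfloor n/(4s)\rfloor$. For $1\le l\le s$ let
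\[
a=\lceil n/3\rceil+(l-1)d,\qquad b=a+d .
\]
Both belong to $[n/3,2n/3]$. The joint density of $X_1=(S_i)_{i\le a}$ and $X_2=(S_i)_{i\ge b}$, relative to the product of the marginals, is
\[
\frac{k_d(S_a,S_b)}{k_b(x,S_b)}\quad\text{under }\bP,\qquad\frac{k_d(S_a,S_b)\,k_n(x,y)}{k_b(x,S_b)\,k_{n-a}(S_a,y)}\quad\text{under }\bB .
\]
By Lemma \ref{lem:kernel}(c), Lemma \ref{lem:two} applies with $\varepsilon=Ce^{-c\sqrt\tau}\le\frac14$.

Given $X_1$, the remaining spins form a chain of the same type with $n-a$ bonds. Given $X_2$, they form a bridge with $b$ bonds. When we apply the logarithmic Sobolev inequality to both, only the gradients at the sites $a<i<b$ are counted twice. These sets of sites are disjoint for different $l$. Averaging over $l$ gives
\[
\gamma(n)\le\frac{1+1/s}{1-2\varepsilon}\max_{n/3\le n'\le2n/3}\gamma(n')\le\big(1+C\tau^{-1/2}\big)\max_{n/3\le n'\le2n/3}\gamma(n').
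\]
Iterate until the length falls in $[K_0\beta,K\beta]$, where $\gamma\le C\beta$ by Propositions \ref{prop:free} and \ref{prop:bridge}. The values of $\tau$ met on the way decrease geometrically and exceed $K$, so the product of the prefactors is bounded. Hence
\[
\gamma(n)\le C\beta\qquad\text{for all }n\ge K_0\beta .
\]

Finally let $L>K\beta$, and apply Lemma \ref{lem:two} to $\mu$. On the segment take $X_1=S_1$ and $X_2=S_L$, whose joint density is $k_{L-1}$. On the cycle take $X_1=S_1$ and $X_2=S_{1+j}$ with $j=\lfloor L/2\rfloor$, whose joint density is $k_jk_{L-j}/k_L(x,x)$. For large $K$ we can take $\varepsilon=\frac14$. The conditional laws are of the form $\bP_{L-1}^x$ and $\bB_L^{x,x}$ respectively, so $\gLS(\mu)\le C\beta$.

Thus $\Trel^\#\le\TLS^\#\le C\beta^2\le CL^2$ for $L>K\beta$. Together with Section \ref{sec:short}, this gives all the upper bounds in the three theorems.

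\subsection{Lower bounds}
Let $N\ge2$ and $i<j$. On the segment $\mu(S_i\cdot S_j)=\lambda^{j-i}$. On the cycle, the law of $S_i\cdot S_j$ is the law on the segment reweighted by $k_{L-j+i}(S_i,S_j)$. This weight is non-decreasing in $S_i\cdot S_j$ by Lemma \ref{lem:kernel}(b), so $\mu(S_i\cdot S_j)\ge\lambda^{j-i}$.

For a unit vector $e$, the function $f=\sum_ie\cdot S_i$ has variance $\frac1N\sum_{i,j}\mu(S_i\cdot S_j)$, and $\cE(f)=L(N-1)/N$. Therefore
\[
\Trel^\#(L,\beta)\ge\frac{\beta}{(N-1)L}\sum_{i,j=1}^L\lambda^{|i-j|}.
\]
Since $\lambda^d\ge\max\{0,1-Cd/\beta\}$, we conclude that
\begin{equation}\label{eq:lower}
\Trel^\#(L,\beta)\ge c\beta\min\{L,\beta\},\qquad\Trel^\#(L,\beta)\ge\frac{\beta L}{N-1}-CL^2 .
\end{equation}
This completes the proof of Theorems \ref{th:main} and \ref{th:sharp}.

For Theorem \ref{th:xy}, the first bound in \eqref{eq:lower} covers the case $L\le\beta$ and the case of bounded $\beta$. It remains to prove $\Trel^\free\ge c\min\{L^2,e^{2\beta}/\beta\}$ for large $\beta$. The oriented angles $\theta_i$ from $S_i$ to $S_{i+1}$, for $1\le i<L$, are independent. Their density on $[-\pi,\pi]$ is $e^{\beta\cos\theta}/Z_\beta$, where $Z_\beta$ is of order $e^\beta/\sqrt\beta$.

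Let $\varphi$ be the odd $2\pi$-periodic function with $\varphi'(\theta)=1-2\pi e^{-\beta\cos\theta}/Z_\beta$. For large $\beta$ we have $\varphi'\ge\frac12$ on $[-\frac\pi2,\frac\pi2]$, so $\mu(\varphi(\theta_i)^2)\ge c/\beta$. Moreover
\[
\mu\big((1-\varphi'(\theta_i))^2\big)=4\pi^2Z_\beta^{-2}\le C\beta e^{-2\beta}.
\]
Take $f=\sum_{i<L}\sin(\pi i/L)\varphi(\theta_i)$. Then $\Var_\mu f\ge cL/\beta$, and
\[
|D_if|\le\pi/L+|1-\varphi'(\theta_{i-1})|+|1-\varphi'(\theta_i)|,
\]
where the terms involving $\theta_0$ and $\theta_L$ are omitted. Hence $\cE(f)\le C(1/L+L\beta e^{-2\beta})$, and
\[
\Trel^\free(L,\beta)\ge\frac{\beta\Var_\mu f}{\cE(f)}\ge c\min\{L^2,e^{2\beta}/\beta\}.
\]
This completes the proof of Theorem \ref{th:xy}. \qed

\end{document}
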